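# Trigonometric Nosé–Hoover oscillator: horseshoes and real-analytic non-integrability for all nonzero parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-parameter trigonometric Nosé–Hoover flow on the three-torus introduced by Szumiński and Llibre. For every $ab\neq0$ we prove that the separatrices of its two saddle periodic orbits split. The proof uses four explicit monotone functions and requires neither a small parameter nor a computer. It follows that every walk on the oriented Manhattan lattice is realized by a trajectory, and that the flow has positive topological entropy and a horseshoe. Consequently, a non-constant real-analytic or real-meromorphic first integral exists if and only if $ab=0$. Finally, for every $b\neq0$ and every $a$ outside a discrete set, we find periodic orbits whose Lyapunov exponents have negative sum. For these parameters no invariant measure has a density bounded away from zero and infinity.

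**Chaos in a thermostated oscillator is usually detected numerically or proved close to an integrable limit. For the fully periodic Nosé–Hoover oscillator it can be proved at every nonzero value of the two couplings. The phase space divides into cells with two entrances and two exits each, and a trajectory can take any prescribed sequence of exits. The same geometry shows that, for almost all parameters, the model has no analogue of the smooth Gibbs density of the classical thermostat.**

## I. Introduction

The thermostat of Nosé and Hoover [1,2] couples a mechanical system to a dynamical friction variable so that a Gibbs density is invariant. Already for the harmonic oscillator, computations show both regular and chaotic motion [3]. Szumiński and Llibre [4] recently proposed the periodic version

$$
\dot x=\sin y,\qquad \dot y=-\sin x-a\sin y\sin z,\qquad \dot z=b(1-2\cos y) \tag{1}
$$

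on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. It has the first integral $H=\cos x+\cos y$ when $a=0$, and $\sin z$ when $b=0$.

Two non-integrability results are given in [4]. For small $a$ and $b$, averaging excludes $C^1$ integrals that are regular along either of two periodic orbits. For $ab\ne0$, differential Galois theory is used to exclude complex meromorphic integrals and Bogoyavlensky integrability near the curve $x=y=0$. The second argument rests on irregular singularities at $\operatorname{Im}z=\pm\infty$, where a real-analytic function on $\mathbb T^3$ is under no control. Neither result implies chaos, which is supported in [4] numerically. That paper also asks whether (1) has a physically meaningful invariant measure.

The closest rigorous result on chaos known to us is due to Butler [5], who obtained horseshoes for thermostats with a periodic friction variable. He assumes weak coupling, an invariant density of Gibbs type, and monotonicity of the thermostat variable near the separatrix. The last assumption fails for (1), since $\dot z$ changes sign at $\cos y=1/2$. Away from integrable limits, rotational horseshoes have been established with computer assistance for the driven pendulum [6]. Individual unbounded orbits of an ABC flow have been constructed analytically [7].

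We prove the following statements.

1. For **every** $ab\ne0$, system (1) realizes all admissible itineraries and has positive topological entropy (Theorem 2).
2. For **every** $ab\neq0$, it has no non-constant real-meromorphic first integral and no non-trivial real-meromorphic commuting field (Theorem 4).
3. For every $b\ne0$ and all $a$ outside a discrete set, it has no positive continuous invariant density (Theorem 5).

The main new ingredient is the family of monotone functions in Sec. III. We combine it with shooting in the manner of Ważewski [8] and with a crossing argument of the type used in [9,10]. Standard facts on invariant manifolds, shadowing and entropy can be found in [11].

## II. Structural properties

We write $\boldsymbol v$ for the vector field (1) and $\varphi^t$ for its flow. The substitutions $z\mapsto z+\pi$ and $z\mapsto\pi-z$ reverse the signs of $a$ and $b$, respectively. We therefore assume $a,b>0$ unless stated otherwise.

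### A. Cells and symmetries

Lift the flow to $\mathbb R^2\times\mathbb S^1$ and define the *cells*

$$
Q_{m,n}=(m\pi,(m+1)\pi)\times(n\pi,(n+1)\pi)\times\mathbb S^1 .
$$

The boundary of a cell consists of four open annuli, its *faces*, and four circles, its *edges*. The edges are periodic orbits. The flow is transverse to the faces, because $\dot x=\sin y\neq0$ on those with $x\in\pi\mathbb Z$, and $\dot y=-\sin x\ne0$ on those with $y\in\pi\mathbb Z$.

Each cell has two entry faces, which share its *initial edge*, and two exit faces, which share its *terminal edge*. The exits of $Q_{m,n}$ lead to its *successors*

$$
Q_{m+(-1)^n,\,n}\qquad\text{and}\qquad Q_{m,\,n-(-1)^m}.
$$

The terminal edge of a cell is the initial edge of both successors. A *walk* is a bi-infinite sequence of cells in which each is a successor of the previous one. These are the directed paths of the Manhattan lattice.

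As noted in [4], $R(x,y,z)=(-x,-y,z)$ is a symmetry and $S(x,y,z)=(x,-y,-z)$ is a reversing symmetry. Together with translations by $2\pi$, they act transitively on the cells. It is thus enough to study, in both directions of time, the cell $\mathcal Q=Q_{0,0}$. Its entry faces are $x=0$ and $y=\pi$, and its exit faces are $x=\pi$ and $y=0$. Its initial and terminal edges are

$$
\gamma_-=\{(0,\pi)\}\times\mathbb S^1,\qquad \gamma_+=\{(\pi,0)\}\times\mathbb S^1 .
$$

### B. The saddle orbits

**Lemma 1.** *For all real $a$, the orbits $\gamma_\pm$ are hyperbolic saddles with positive multipliers. One local branch of $W^u(\gamma_-)$ and one of $W^s(\gamma_+)$ lie in $\mathcal Q$, and neither is tangent to a face along the edge.*

*Proof.* Put $(X,Y)=(x,\pi-y)$ near $\gamma_-$ and $(X,Y)=(x-\pi,y)$ near $\gamma_+$. In both cases the normal variational equation is

$$
\dot X=Y,\qquad \dot Y=X-a\sin z\;Y,
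$$

with $\dot z=3b$ and $\dot z=-b$, respectively. The off-diagonal coefficients are positive, so every monodromy matrix has positive entries. Its determinant is $1$, since $\sin z$ has zero mean. By the Perron–Frobenius theorem its eigenvalues are $\lambda>1$ and $\lambda^{-1}$. The unstable direction satisfies $XY>0$ and the stable one $XY<0$. The cell is the quadrant $X,Y>0$ at $\gamma_-$ and the quadrant $X<0<Y$ at $\gamma_+$. ∎

Now let $Q$ be any cell and $\gamma$ its initial edge. Let $X$ and $Y$ be the distances from $\gamma$ in the $x$ and $y$ directions, so that $\dot X=\sin Y>0$ in $Q$. By Lemma 1 and the unstable manifold theorem there is a small box

$$
B_Q=\{0\le X\le\delta,\ 0\le Y\le r\}
$$

with two properties.

- The derivative $\dot z$ does not vanish in $B_Q$.
- The points whose backward orbits stay in $B_Q$ form an analytic graph $Y=\eta(X,z)$, with $0<\eta<r$ for $0<X\le\delta$.

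The orbits that tend to $\gamma$ inside $Q$ as $t\to-\infty$ are exactly those through the circle

$$
C_Q=\{X=\delta,\ Y=\eta(\delta,z)\}.
$$

## III. Splitting of the separatrices

### A. Monotone functions

In $\mathcal Q$ put $c=\cos y$, $w=\sin x\sin y>0$ and $\kappa=a/b>0$. Then

$$
\frac{d}{dt}\cos x=-w,\qquad \dot c=w+a(1-c^2)\sin z,\qquad \dot z=b(1-2c). \tag{2}
$$

Define

$$
G(c)=\tfrac32\log(1+c)+\tfrac12\log(1-c),\qquad E=G(c)+\kappa\cos z .
$$

Since $G'(c)=(1-2c)/(1-c^2)$, the terms containing $\sin z$ cancel in $\dot E$, and

$$
\dot E=G'(c)\,w. \tag{3}
$$

The function $G$ is strictly concave, has maximum $G_*=G(1/2)$, and tends to $-\infty$ as $c\to\pm1$. Thus $E$ increases where $c<1/2$ and decreases where $c>1/2$. On $c=1/2$ we have $E\ge G_*-\kappa$.

**Lemma 2.** *Let $K$ be a compact subset of a cell. While they remain in the cell, forward orbits from $K$ stay uniformly away from the entry faces. An orbit that remains in the cell for all positive times tends to the terminal edge. The time-reversed statements also hold.*

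*Proof.* Consider $\mathcal Q$. Since $x$ increases, forward orbits stay away from $x=0$. At a time when $c\le1/2$, apply (3) from the last instant with $c=1/2$, or from the initial instant if there is none. This gives

$$
G(c)\ge\min\{\min\nolimits_KE,\ G_*-\kappa\}-\kappa ,
$$

so $y$ stays away from $\pi$.

If the orbit never leaves, then $\int_0^\infty\sin y\,dt\le\pi$. The integrand is uniformly continuous, so it tends to zero, and hence $y\to0$. Also $x\to x_\infty\in(0,\pi]$ and $\dot y\to-\sin x_\infty$, which forces $x_\infty=\pi$.

In backward time the same lower bound on $G(c)$ holds when $c\ge1/2$, so $y$ stays away from $0$. The rest of the argument gives $(x,y)\to(0,\pi)$. ∎

Let $g_-$ and $g_+$ be the inverse branches of $G$, defined on $(-\infty,G_*]$, with values in $(-1,1/2]$ and $[1/2,1)$. Set

$$
V_\pm=\cos x+g_\pm(E-\kappa),\qquad U_\pm=\cos x+g_\pm(E+\kappa).
$$

The functions $V_\pm$ are defined on all of $\mathcal Q$. We use $U_\pm$ on

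$$
D_\pm=\{E<G_*-\kappa,\ \pm(c-\tfrac12)>0\}.
$$

**Lemma 3.** *The following statements hold for orbit segments in $\mathcal Q$.*

1. *Both $V_+$ and $V_-$ are strictly decreasing.*
2. *The set $D_+$ is forward invariant, $D_-$ is backward invariant, and $U_\pm$ is strictly increasing in $D_\pm$.*

*Proof.* By (2) and (3), each of the four functions has derivative

$$
w\left(\frac{G'(c)}{G'(g_\pm)}-1\right) \tag{4}
$$

wherever the corresponding value $g_\pm$ differs from $1/2$.

For $V_\pm$ and $z\neq0$ we have $G(g_\pm)=G(c)-\kappa(1-\cos z)<G(c)$. Hence $g_-<c<g_+$, and concavity gives

$$
G'(g_+)<G'(c)<G'(g_-),\qquad G'(g_+)<0<G'(g_-).
$$

So (4) is negative. The instants with $z=0$ are isolated, because there either $\dot z\ne0$ or $\ddot z=-2bw\ne0$. Since $V_\pm$ are continuous, part 1 follows.

The function $E$ decreases in forward time in $D_+$ and in backward time in $D_-$. Such an orbit cannot reach $c=1/2$, where $E\ge G_*-\kappa$. This proves the invariance.

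For $U_\pm$ and $z\ne\pi$ we have $G(g_\pm)=G(c)+\kappa(1+\cos z)>G(c)$. Hence $1/2<g_+<c$ in $D_+$, and $c<g_-<1/2$ in $D_-$. In both cases (4) is positive. The instants with $z=\pi$ are isolated because $\dot z\neq0$ in $D_\pm$. ∎

### B. The splitting theorem

Consider a point of $\overline{\mathcal Q}$ not on an edge. We say that it *leaves through* the first exit face met by its forward orbit, and *comes from* the first entry face met by its backward orbit. Time zero is allowed. By transversality, leaving through or coming from a given face is a relatively open condition.

**Lemma 4.** *A point $(x,\pi/3,z)$ with $0<x<\pi$ and $z\in\{0,\pi\}$ behaves as follows.*

| | $x\le 2\pi/3$ | $x\ge2\pi/3$ |
|---|---|---|
| $z=0$ | comes from $x=0$ | leaves through $x=\pi$ |
| $z=\pi$ | leaves through $y=0$ | comes from $y=\pi$ |

*Moreover, for small $\epsilon>0$, the point $(0,\epsilon,0)$ leaves through $y=0$, and $(\pi,\pi-\epsilon,0)$ comes from $y=\pi$.*

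*Proof.* We use Lemma 2 and the fact that $g_\pm\to\pm1$ as $E\to-\infty$.

Let $z=0$. Initially $V_+=V_-=\cos x+1/2$.

- If this value is nonpositive, $V_+$ becomes negative and keeps decreasing. Leaving through $y=0$ or tending to $\gamma_+$ would give $V_+\to\lim\cos x+1\ge0$. So the point leaves through $x=\pi$.
- If it is nonnegative, $V_-$ becomes positive and keeps increasing in backward time. Coming from $y=\pi$ or tending to $\gamma_-$ would give $V_-\to\lim\cos x-1\le0$. So the point comes from $x=0$.

Let $z=\pi$. Initially $E=G_*-\kappa$ and $\dot c=w>0$. The orbit therefore lies in $D_+$ for $t>0$ and in $D_-$ for $t<0$. Both $U_\pm$ tend to $\cos x+1/2$ as $t\to0$.

- If this value is nonnegative, $U_+$ is positive and increasing for $t>0$. But $U_+<0$ on $x=\pi$, and $U_+\to0$ at $\gamma_+$. So the point leaves through $y=0$.
- If it is nonpositive, $U_-$ is negative and decreasing in backward time. But $U_->0$ on $x=0$, and $U_-\to0$ at $\gamma_-$. So the point comes from $y=\pi$.

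Finally, the forward orbit of $(0,\epsilon,0)$ starts in $D_+$ with $U_+>0$, and the backward orbit of $(\pi,\pi-\epsilon,0)$ starts in $D_-$ with $U_-<0$. The last two arguments apply to these orbits. ∎

**Theorem 1.** *Let $ab\ne0$. For every cell $Q$ and each of its two exit faces, some point of $C_Q$ leaves through that face.*

*Proof.* By connectedness and Lemma 2, a path whose endpoints come from different faces contains a point that tends to $\gamma_-$ within $\mathcal Q$ in backward time. Likewise, a path whose endpoints leave through different faces contains a point that tends to $\gamma_+$.

Put $P_0=(2\pi/3,\pi/3,0)$ and $P_\pi=(2\pi/3,\pi/3,\pi)$. Apply Lemma 4 to four polygonal paths.

1. The path $(0,\pi/3,\pi)\to P_\pi$ gives an orbit from $\gamma_-$ that leaves through $y=0$.
2. The path $P_0\to(\pi,\pi/3,0)\to(\pi,\pi-\epsilon,0)$ gives an orbit from $\gamma_-$ that leaves through $x=\pi$.
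3. The path $P_\pi\to(\pi,\pi/3,\pi)$ gives an orbit to $\gamma_+$ that comes from $y=\pi$.
4. The path $P_0\to(0,\pi/3,0)\to(0,\epsilon,0)$ gives an orbit to $\gamma_+$ that comes from $x=0$.

The first two prove the theorem for $\mathcal Q$, and the last two prove it for $S\mathcal Q$. The remaining cells are obtained by $R$ and translations. ∎

Since $C_Q$ is connected, it also contains a point that never leaves $Q$. Thus the two separatrices in each cell intersect without coinciding.

## IV. Symbolic dynamics and topological entropy

### A. Passage between adjacent cells

For each cell $Q$, choose points $q_1,q_2\in C_Q$ that leave through different faces. Let

$$
N_Q=\{X=\delta,\ |Y-\eta(\delta,z)|\le\epsilon\}\subset Q .
$$

We take $\epsilon$ so small that all points of $N_Q$ with $z=z(q_i)$ leave through the same face as $q_i$. Let $T_0$ bound their exit times. All choices are made $2\pi$-periodically, so only four cells are involved.

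Fix a successor $Q'$ of $Q$, and let $\gamma$ be the terminal edge of $Q$. The exit time $\tau:N_Q\to(0,\infty]$ is continuous. Let $\mathcal O\subset N_Q$ be the relatively open set of points that leave into $Q'$.

**Lemma 5.** *There are $T_1>T_0$ and $L$ with the following property. If $p\in\mathcal O$ and $\tau(p)\ge T_1$, then the orbit of $p$ meets $N_{Q'}$ during its ensuing passage through $Q'$, at a point $\Psi(p)$. This point and the travel time depend continuously on $p$. The increment $\Delta(p)$ of the lifted angle $z$ between $p$ and $\Psi(p)$ satisfies*

$$
|\Delta(p)|\ge b\,\tau(p)-L. \tag{5}
$$

*Proof.* Let $p_k\in\mathcal O$ with $\tau(p_k)\to\infty$, and let $e$ be a limit point of their exit points. By Lemma 2, the whole backward orbit of $e$ lies in $\overline Q$ at a positive distance from the entry faces. The backward part of that lemma shows that $e$ lies on an edge. The only edge away from the entry faces is $\gamma$.

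Thus the orbits enter $B_{Q'}$ ever closer to $\gamma$. By Lemma 2 they leave this box, through $X=\delta$ or $Y=r$, and the time spent in it tends to infinity. Any limit of their departure points has its backward orbit in $B_{Q'}$. It lies on the graph of $\eta$, and hence on $C_{Q'}$. This proves the existence of $T_1$. Continuity follows from $\dot X>0$.

Let $\omega\in\{-b,3b\}$ be the value of $\dot z$ on $\gamma$. Orbits from $N_Q$ stay away from the entry faces of $Q$, so along them

$$
|\dot z-\omega|\le L_1|\sin y|=L_1|\dot x|
$$

for some constant $L_1$. The increment of $z$ in $Q$ therefore differs from $\omega\tau$ by at most $\pi L_1$. In $B_{Q'}$ the sign of $\dot z$ is that of $\omega$. This gives (5). ∎

Let $L_2$ bound $|\Delta|$ on the compact set $\{p\in\mathcal O:\tau(p)=T_1\}$. Choose $T_2>T_1$ with $bT_2-L\ge L_2+4\pi$, and define the compact set

$$
K_{Q,Q'}=\{p\in\mathcal O:T_1\le\tau(p)\le T_2\}.
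$$

Call a path *winding* if the lift of $z$ along it takes two values that differ by $2\pi$.

**Lemma 6.** *Every winding path in $N_Q$ has a subpath in $K_{Q,Q'}$ whose image under $\Psi$ is a winding path in $N_{Q'}$.*

*Proof.* Restrict the path so that the range of the lifted $z$ has length exactly $2\pi$. It then contains a point of $\mathcal O$ with $\tau\le T_0$, and a point that leaves through the other face. Move from the former towards the latter. The first point outside $\mathcal O$ leaves through neither face, so $\tau\to\infty$ as we approach it.

There is therefore a subpath in $K_{Q,Q'}$ with $\tau=T_1$ at one end and $\tau=T_2$ at the other. At the ends of its image, the lifted values of $z$ differ by at least $(L_2+4\pi)-L_2-2\pi=2\pi$. ∎

### B. Realization of all walks

**Theorem 2.** *Let $ab\ne0$. There is $T=T(a,b)<\infty$ such that every walk is the sequence of cells visited by a solution of (1) that spends time at most $2T$ in each cell. The flow on $\mathbb T^3$ satisfies*

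$$
h_{\rm top}\ge\frac{\log2}{T}>0 .
$$

*Proof.* Let $T$ be the largest travel time of $\Psi$ on the sets $K_{Q,Q'}$, and let $(Q^j)_{j\in\mathbb Z}$ be a walk. Start with the winding path $C_{Q^{-n}}$ and apply Lemma 6 repeatedly. We obtain an orbit that passes successively through $K_{Q^j,Q^{j+1}}$ for $|j|\le n$. The points of $N_{Q^0}$ on such orbits form a non-empty compact set, which decreases with $n$. Any point of the intersection realizes the walk.

Let $\mathcal X\subset\mathbb T^3$ be the projection of all points obtained in this way, for all walks. It is compact, and $\Psi$ is its first-return homeomorphism, with continuous return time at most $T$. Recording the cells gives a continuous factor map from $\mathcal X$ onto a subshift on four symbols in which each symbol has two successors. Hence $h_{\rm top}(\Psi)\ge\log2$. The variational principle and Abramov's formula give the bound for the flow. ∎

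For example, the walk $(Q_{j,0})_{j\in\mathbb Z}$ yields a solution with $0<y<\pi$ along which $x$ grows linearly. Thus ballistic transport occurs for every $ab\ne0$.

## V. Real-analytic non-integrability

We use Katok's theorem [12] in its version for flows [13].

**Theorem 3 (Katok; Lian–Young).** *A smooth flow without equilibria on a closed three-manifold, with positive topological entropy, has a horseshoe. That is, it has a compact invariant hyperbolic set on which it is a suspension of a full shift on at least two symbols.*

System (1) has no equilibria when $b\neq0$. Theorems 2 and 3 therefore give a horseshoe $\Lambda$ for every $ab\neq0$. By [14, Theorem 1.1], the number of periodic orbits of period at most $t$ is also bounded below by a positive multiple of $e^{h_{\rm top}t}/t$ for large $t$.

Call a function or vector field *real-meromorphic* if it is a real-analytic one divided by a real-analytic function $f_0\not\equiv0$. The next deduction follows the classical argument of Moser [15].

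**Theorem 4.** *Let $ab\ne0$, and let $\mathcal U$ be a connected open neighborhood of $\Lambda$, for instance $\mathbb T^3$.*

1. *Every $C^k$ first integral on $\mathcal U$ has all derivatives of orders $1,\dots,k$ equal to zero on $\Lambda$.*
2. *Every real-meromorphic first integral on $\mathcal U$ is constant.*
3. *Every real-meromorphic vector field on $\mathcal U$ that commutes with $\boldsymbol v$ is a constant multiple of $\boldsymbol v$.*

*In particular, (1) is not integrable in the sense of Bogoyavlensky in the real-meromorphic class.*

*Proof.* Each point of $\Lambda$ is accumulated by other points of $\Lambda$ along its orbit, its strong stable curve and its strong unstable curve. So a $C^1$ function that is constant on $\Lambda$ has zero differential there. Repeating this for its partial derivatives shows that all available derivatives vanish. A continuous first integral is constant on $\Lambda$ by transitivity, which proves part 1. We also see that an analytic function on $\mathcal U$ that vanishes on $\Lambda$ vanishes identically.

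Choose an orbit $p(t)$ whose forward and backward halves are both dense in $\Lambda$. For a given denominator $f_0$, we may assume $f_0(p(0))\ne0$. If $f_1/f_0$ is a first integral with value $\alpha$ at $p(0)$, then $f_1-\alpha f_0$ vanishes along $p(t)$, by analyticity in $t$. It therefore vanishes on $\Lambda$ and on $\mathcal U$. This proves part 2.

Let $\boldsymbol u=\boldsymbol u_1/f_0$ commute with $\boldsymbol v$. The identity

$$
\boldsymbol u_1(p(t))=f_0(p(t))\,D\varphi^t\,\boldsymbol u(p(0))
$$

holds for small $t$, and hence for all $t$. So $D\varphi^t\boldsymbol u(p(0))$ is bounded along sequences $t\to\pm\infty$ for which $p(t)\to p(0)$. Hyperbolicity forces $\boldsymbol u(p(0))$ to be parallel to $\boldsymbol v$. Then $\boldsymbol u_1\times\boldsymbol v$ vanishes along the orbit, and hence on $\mathcal U$. Thus $\boldsymbol u=F\boldsymbol v$ for a real-meromorphic first integral $F$, and part 2 gives part 3.

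Bogoyavlensky integrability in dimension three requires either a non-constant first integral or three independent commuting fields. Both are excluded. ∎

**Remark.** Together with the integrals $H$ and $\sin z$ on the parameter axes, this shows that (1) has a non-constant real-analytic first integral on $\mathbb T^3$ exactly when $ab=0$. No assumption on complex continuation is made.

## VI. Phase-space contraction and invariant densities

For a periodic orbit, the sum $\Lambda_\Sigma$ of the Lyapunov exponents is the time average of $\nabla\cdot\boldsymbol v=-ac\sin z$. Integrals of the divergence are a classical source of obstructions to invariant densities; see [16]. Here, (2) gives

$$
\nabla\cdot\boldsymbol v=\frac{d}{dt}\left[-\frac23H-\frac{a}{3b}(2+c)\cos z\right]+\frac{a}{3b}\,\dot c\cos z . \tag{6}
$$

We shall find two heteroclinic orbits along which the last term has different integrals.

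### A. The heteroclinic set

Fix $b>0$ and $A>0$. For $0\le a\le A$, choose the boxes of Sec. II uniformly, together with their time-reversed analogues at $\gamma_+$. In $\mathcal Q$ they give circles

$$
C_a^u\subset W^u(\gamma_-)\cap\{x=\delta\},\qquad C_a^s\subset W^s(\gamma_+)\cap\{x=\pi-\delta\}.
$$

Both are graphs over $z$ and depend analytically on $a$. Parametrize $C^u_a$ by $z=\theta$.

Let $\Omega$ be the open set of $(a,\theta)$ whose orbit reaches $x=\pi-\delta$ within $\mathcal Q$, at a point $q$. Let $\hat q\in C_a^s$ have the same $z$-coordinate as $q$. Integrating over the backward orbit of $q$ and the forward orbit of $\hat q$, define

$$
I(a,\theta)=\int\sin^2y\,\sin z\,dt,\qquad J(a,\theta)=\int\dot c\,\cos z\,dt .
$$

These functions are analytic on $\Omega$. Indeed, on each local invariant manifold the return map to $z=0$, or its inverse, is an analytic contraction. The integral over one turn is analytic and vanishes at the fixed point. The sum over all turns therefore converges geometrically on a complex neighborhood.

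Since $\dot H=a\sin^2y\sin z$ and $H=0$ on $\gamma_\pm$,

$$
\cos y(q)-\cos y(\hat q)=aI(a,\theta).
$$

The heteroclinic orbits in $\mathcal Q$ thus correspond to the points of

$$
\mathcal H=\{(a,\theta)\in\Omega:\ 0<a<A,\ I(a,\theta)=0\},
$$

and such an orbit is transverse when $\partial_\theta I\ne0$. The set $\mathcal H$ is closed in $(0,A)\times\mathbb S^1$, since leaving the cell is an open condition. By Theorem 1, each of its fibers over $a$ is a proper analytic subset of the circle, and hence is finite.

Let $\Sigma=\mathcal Q\cap\{y=\pi/3,\ 0<z<\pi\}$. By (2), the flow crosses $\Sigma$ transversally. By Lemma 4, no heteroclinic orbit in $\mathcal Q$ meets the boundary segments $z=0,\pi$ of $\Sigma$. Crossings can occur only on the compact arc between $C_a^u$ and $C^s_a$, since $\dot z\neq0$ in the boxes. Hence

$$
\mathcal H=\mathcal H'\sqcup\mathcal H'',
$$

where the orbits in $\mathcal H'$ meet $\Sigma$, those in $\mathcal H''$ do not, and both sets are open and closed in $\mathcal H$.

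**Lemma 7.** *For all small $a>0$, each of $\mathcal H'$ and $\mathcal H''$ has exactly one point over $a$. The two orbits are transverse and have different values of $J$.*

*Proof.* This is a Melnikov computation. At $a=0$ the separatrix is $x+y=\pi$. Along it,

$$
c=\tanh t,\qquad \dot c=\sin^2y,\qquad z=\theta+\theta_0+bt-2b\log\cosh t,
$$

with a constant $\theta_0$. Therefore $J+iI=Me^{i(\theta+\theta_0)}$ at $a=0$, where Euler's beta integral gives

$$
M=\int_{-\infty}^{\infty}\frac{e^{ibt}\,dt}{(\cosh t)^{2+2ib}}
=2^{1+2ib}\,\frac{\Gamma(1+\frac{3ib}2)\,\Gamma(1+\frac{ib}2)}{\Gamma(2+2ib)}\ne0 .
$$

By the implicit function theorem, $I(a,\cdot)$ has exactly two zeros for small $a$. They are simple, and the values of $J$ there tend to $\pm|M|$.

For small $a$, each orbit from $C_a^u$ crosses $y=\pi/3$ exactly once before reaching $x=\pi-\delta$. The value of $z$ at this crossing depends diffeomorphically on $\theta$. By Lemma 4, the orbits crossing at $z=0$ and $z=\pi$ leave through different faces. So each of the two open half-circles contains a heteroclinic orbit. ∎

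### B. Continuation in the coupling parameter

We now continue these orbits in the spirit of analytic global bifurcation theory [17]. We use Sullivan's theorem [18] in dimension one: near any of its points, a real-analytic set of dimension at most one consists of that point and an even number of half-branches.

**Lemma 8.** *Let $Z\subset(0,A)\times\mathbb T^2$ be a closed real-analytic set with finite fibers $Z_a$. Then the parity of $\#Z_a$ is the same for all $a$ outside a set with no accumulation point in $(0,A)$.*

*Proof.* The set $Z$ has dimension at most one. Fix $a_0$. On each half-branch issuing from $Z_{a_0}$, the coordinate $a$ is non-constant and analytic, hence strictly monotone near the endpoint. By compactness of $\mathbb T^2$, for $a$ slightly to one side of $a_0$, the number $\#Z_a$ equals the number of half-branches pointing to that side. The two one-sided numbers have an even sum. ∎

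**Theorem 5.** *For every $b\neq0$ there is a set $\mathcal E_b\subset\mathbb R$ without accumulation points such that, for $a\notin\mathcal E_b$:*

1. *the orbits $\gamma_\pm$ belong to a transverse heteroclinic cycle;*
2. *there are hyperbolic periodic orbits with $\Lambda_\Sigma<0$ and with $\Lambda_\Sigma>0$;*
3. *no invariant measure on $\mathbb T^3$ has a Lebesgue density bounded away from zero and infinity.*

*Statements 2 and 3 hold on an open dense set of full measure in the $(a,b)$-plane.*

*Proof.* Put $0$ in $\mathcal E_b$, and reduce to $a,b>0$ as before. Let

$$
Z=\{(a,\theta',\theta''):(a,\theta')\in\mathcal H',\ (a,\theta'')\in\mathcal H''\},
$$

and let $Z^0\subset Z$ be the subset on which

$$
\partial_\theta I(a,\theta')\;\partial_\theta I(a,\theta'')\;\bigl[J(a,\theta')-J(a,\theta'')\bigr]=0 .
$$

Lemma 8 applies to both sets. By Lemma 7, $\#Z_a=1$ and $\#Z^0_a=0$ for small $a$. Hence, outside a set with no accumulation point in $[0,A)$, the number $\#Z_a$ is odd and $\#Z^0_a$ is even. For these $a$ there are transverse heteroclinic orbits $h',h''$ from $\gamma_-$ to $\gamma_+$ with $J(h')\neq J(h'')$. Since $A$ is arbitrary, the values of $a$ without such a pair have no finite accumulation point.

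On $\mathbb T^3$ the map $S$ preserves $\gamma_\pm$, $c$ and $\cos z$, and reverses time. So $Sh''$ is a transverse connection from $\gamma_+$ to $\gamma_-$, along which $\int\dot c\cos z\,dt=-J(h'')$. This proves part 1.

The cycle $\gamma_-\cup h'\cup\gamma_+\cup Sh''$ is a compact hyperbolic set. By shadowing, there are hyperbolic periodic orbits $\Gamma_k$ that go once around the cycle and converge to it. The integrand $\dot c\cos z$ vanishes on $\gamma_\pm$. By hyperbolicity, its integral over a passage through an $\epsilon$-neighborhood of either saddle is $O(\epsilon)$, whatever the duration of the passage. It follows from (6) that

$$
\oint_{\Gamma_k}\nabla\cdot\boldsymbol v\,dt\longrightarrow\frac a{3b}\bigl[J(h')-J(h'')\bigr]\neq0 .
$$

The orbits $S\Gamma_k$ give the opposite sign. This proves part 2.

Suppose that $\rho$ is an invariant density with $C^{-1}\le\rho\le C$. For each $t$,

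$$
\rho(\varphi^tp)\det D\varphi^t(p)=\rho(p)
$$

almost everywhere. Hence $C^{-2}\le\det D\varphi^t\le C^2$ almost everywhere, and by continuity everywhere. This contradicts part 2 and proves part 3.

Statement 2 is open in $(a,b)$, because hyperbolic periodic orbits persist. The set where it fails is discrete on every line $b=\text{const}\ne0$. Density follows, and Fubini's theorem gives full measure. ∎

**Remark.** For each $b\ne0$, Theorem 5 applies to all sufficiently small $a\ne0$. The weak-coupling dynamics, described as conservative-like in [4], therefore preserves no smooth volume form.

## VII. Conclusions

The trigonometric Nosé–Hoover oscillator is chaotic at every point off its two parameter axes. The concavity of $G$ determines the direction of separatrix splitting at two thermostat phases, for any size of $a$ and $b$. This yields all lattice itineraries, positive entropy, and a complete answer to the question of real-analytic first integrals on $\mathbb T^3$.

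For almost all parameters, Theorem 5 also answers the invariant-measure question of [4] negatively within the class of positive continuous densities. We have not shown that $\mathcal E_b=\{0\}$, and our entropy bound is not explicit. Whether the chaotic set has positive volume, and whether the attracting sets observed in [4] carry singular physical measures, remain open.
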